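\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools,mathrsfs}
\usepackage[lmargin=1.2in,rmargin=1.2in,tmargin=1.3in,bmargin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\dvs}{\mathbb{N}^{Q_0}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\kac}{\mathtt{a}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Mst}{\mathfrak{M}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\ICS}{\mathcal{IC}}
\newcommand{\DTS}{\mathcal{BPS}}
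\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\phim}[1]{\phi^{\mathrm{mon}}_{#1}}
\DeclareMathOperator{\DT}{BPS}
\DeclareMathOperator{\HO}{\mathbf{H}}
\DeclareMathOperator{\Sym}{\mathbf{Sym}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\poin}{\mathtt{p}}
\DeclareMathOperator{\EE}{\mathtt{E}}

\title[The boson-fermion correspondence via cyclic eigenvectors]{The boson-fermion correspondence in Donaldson--Thomas theory via cyclic eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Davison's theorem on tripled quivers whose canonical cubic potential is deformed by quadratic terms in the loops: the BPS cohomology is pure of Tate type and is described by Kac polynomials, with a parity that depends on the deformation. We cover the coarse moduli space by a smooth variety of modules generated by an eigenvector of one loop, on which the potential has an elementary normal form. This replaces deformed dimensional reduction, the support lemma, and the purity theorem for the undeformed potential.
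\smallbreak
The same argument computes the Borel--Moore homology of stacks of modules over deformed preprojective algebras. It also shows that the deformed BPS sheaf is pure.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $Q$ be a finite quiver. Its double $\overline{Q}$ has a reversed arrow $a^*$ for each $a\in Q_1$, and its triple $\tilde{Q}$ has in addition a loop $\omega_i$ at each $i\in Q_0$. For $\mu\in\CC^{Q_0}$, consider the potentials
\[
\tilde{W}=\sum_{i\in Q_0}\omega_i\sum_{a\in Q_1}[a,a^*],\qquad\qquad \tilde{W}^{\mu}=\tilde{W}+\frac{1}{2}\sum_{i\in Q_0}\mu_i\omega_i^2.
\]
Any potential $W$ on $\tilde{Q}$ has a cohomological Hall algebra \cite{KS11}. By \cite{DM20}, its underlying graded vector space is that of the free supercommutative algebra on $\bigoplus_{\dd\neq 0}\DT_{\tilde{Q},W,\dd}[-1]\otimes\QQ[u]$, where $u$ has degree two and $\DT_{\tilde{Q},W,\dd}$ is the \textit{BPS cohomology}. For $W=\tilde{W}$ all of the generators are even, or bosonic. Davison \cite{Dav21} discovered that passing to $\tilde{W}^{\mu}$ turns those with $\mu\cdot\dd\neq 0$ into fermions, and leaves the others alone.
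\smallbreak
The effect can be seen when $Q$ has one vertex and no arrows, and $\dd=1$. The moduli space is then a line, carrying the function $\mu t^2/2$. The vanishing cycle cohomology of $\QQ_{\AA^1}[1]$ is $\QQ[1]$ if $\mu=0$, and $\QQ$ otherwise.
\begin{question}
\label{q1}
Can the dependence on $\mu$ be reduced directly to this calculation on a line, for every $Q$ and $\dd$?
\end{question}
We show that it can, by an argument that proves purity at the same time.

\subsection{An example}
\label{ex_sec}
Let $Q$ have two vertices and one arrow $a\colon 1\rightarrow 2$, and let $\dd=(1,1)$. The coarse moduli space of $\tilde{Q}$-representations is $\AA^3$, with coordinates $aa^*$, $t=\omega_1$ and $\xi=\omega_2-\omega_1$. Collecting the terms divisible by $\xi$ gives
\begin{equation}
\label{baby}
\Tr(\tilde{W}^{\mu})=\xi\eta+\tfrac{1}{2}(\mu\cdot\dd)t^2,\qquad\text{where }\eta=aa^*+\mu_2t+\tfrac{1}{2}\mu_2\xi.
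\end{equation}
Since $\xi,\eta,t$ are again coordinates, we are back on the line.
\smallbreak
In general the coarse moduli space is singular, so it has no such coordinates. However, a simple module is generated by any eigenvector of one of the loops. Modules equipped with such a \textit{cyclic eigenvector} form a smooth variety, which is projective and generically finite over the coarse moduli space. On this variety the computation \eqref{baby} goes through, with $\xi\eta$ replaced by a sum $\sum_j\xi_j\eta_j$. The decomposition theorem then carries the consequences down to the coarse moduli space.

\subsection{Main results}
Write $\kac_{Q,\dd}(q)=\sum_{i\geq 0}\kac_{Q,\dd,i}\,q^i$ for the Kac polynomial \cite{Kac83}. Its value at a prime power $q$ is the number of isomorphism classes of absolutely indecomposable $\FF_qQ$-modules of dimension $\dd$. Put $\LLL=\HO_c(\AA^1,\QQ)$. We prove the following theorem, which is \cite[Thm.A]{Dav21}.
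\begin{thmx}
\label{thmA}
For every finite quiver $Q$, every $\mu\in\CC^{Q_0}$ and every nonzero $\dd\in\dvs$, there is an isomorphism of cohomologically graded monodromic mixed Hodge structures
\begin{equation}
\label{mainiso}
\DT_{\tilde{Q},\tilde{W}^{\mu},\dd}\cong\begin{cases}\bigoplus_{i\geq 0}(\LLL^{-i})^{\oplus\kac_{Q,\dd,i}}&\textrm{if }\mu\cdot\dd\neq 0\\
\bigoplus_{i\geq 0}(\LLL^{-i-1/2})^{\oplus\kac_{Q,\dd,i}}&\textrm{if }\mu\cdot\dd=0.\end{cases}
\end{equation}
Thus $\DT_{\tilde{Q},\tilde{W}^{\mu},\dd}$ is pure of Tate type, and its Poincar\'e and virtual Poincar\'e polynomials are
\begin{equation}
\label{mainpoly}
\poin(\DT_{\tilde{Q},\tilde{W}^{\mu},\dd},q^{1/2})=\chi_{q^{1/2}}(\DT_{\tilde{Q},\tilde{W}^{\mu},\dd})=\begin{cases}\kac_{Q,\dd}(q^{-1})&\textrm{if }\mu\cdot\dd\neq 0\\ q^{-1/2}\kac_{Q,\dd}(q^{-1})&\textrm{if }\mu\cdot\dd=0.\end{cases}
\end{equation}
\end{thmx}
Linear terms in the loops can be treated by the same argument, so we also recover \cite[Thm.B]{Dav21}. Let $\Pi_{Q,\mu}=\CC\overline{Q}/\langle\sum_a[a,a^*]+\sum_i\mu_ie_i\rangle$ be the deformed preprojective algebra, where the $e_i$ are the vertex idempotents, and let $\chi_Q(\dd,\dd)=\sum_i\dd_i^2-\sum_{a\colon i\rightarrow j}\dd_i\dd_j$.
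\begin{thmx}
\label{thmB}
The stacks $\Mst_{\dd}(\Pi_{Q,\mu})$ of $\dd$-dimensional $\Pi_{Q,\mu}$-modules satisfy
\[
\bigoplus_{\dd\in\dvs}\HO_c(\Mst_{\dd}(\Pi_{Q,\mu}),\QQ)\otimes\LLL^{\chi_Q(\dd,\dd)}\cong\Sym\Biggl(\bigoplus_{\substack{\dd\neq 0\\ \mu\cdot\dd=0}}\;\bigoplus_{i,j\geq 0}(\LLL^{i-j})^{\oplus\kac_{Q,\dd,i}}\Biggr)
\]
as $\dvs$-graded mixed Hodge structures.
\end{thmx}
Along the way we find that the BPS sheaf of $(\tilde{Q},\tilde{W}^{\mu})$ is pure (Proposition \ref{descent}), which answers a question from \cite[Sec.4.1]{Dav21}.

\subsection{Relation to earlier work}
The proof of Theorem \ref{thmA} in \cite{Dav21} is the only earlier one that we know of. It takes as inputs the case $\mu=0$ of the theorem and the support lemma, both from \cite{Dav23}, and the deformed dimensional reduction theorem of \cite{DP22}. These are combined using the relative integrality theorem, and the compatibility of vanishing cycles with symmetric powers and with the direct image from the moduli stack. We use none of these results. What we keep from Donaldson--Thomas theory is the absolute integrality theorem and ordinary dimensional reduction, which also underlie the earlier proof. For Theorem \ref{thmA} we need them once, at $\mu=0$, to identify a Hodge structure already known to be pure. Purity and the dependence on $\mu$ are proved without them, and without stacks.
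\smallbreak
Several of our ideas have precedents. The observation that a stable framing forces the loops to act as scalars on the critical locus is used in \cite[Prop.6.3]{Dav20} and \cite[Sec.4.3]{Dav21}. Framed moduli spaces are used to study intersection complexes in \cite{MR19,DM20}. Choosing an eigenvector is a partial Grothendieck--Springer construction; full flags, or legs, appear in the proofs of Kac positivity in \cite{HLRV13,DGT16}, and more recently in \cite{COZZ26,DH26}. The use of a contracting action to obtain purity, and constancy of cohomology in a family, follows Crawley-Boevey and Van den Bergh \cite{CBVdB04}. Finally, the count in Lemma \ref{count} is well known \cite{Hua00,DGT16}, and its application to $(\tilde{Q},\tilde{W})$ is due to Mozgovoy \cite{Moz11}; we include the proof. Our contribution is the normal form of Lemma \ref{normal}, and its use to deform the potential to one in which the variables separate.

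\section{Cohomological DT theory for tripled quivers}
\subsection{Moduli spaces}
\label{mod_sec}
For a quiver $\Gamma$ with vertex set $Q_0$, the group $G=\Gl_{\dd}=\prod_i\Gl_{\dd_i}$ acts on $\AA_{\dd}(\Gamma)=\prod_{a\colon i\rightarrow j}\Hom(\CC^{\dd_i},\CC^{\dd_j})$. We write $\Mst_{\dd}(\Gamma)$ for the quotient stack and $\Msp_{\dd}(\Gamma)$ for the affine quotient.
\smallbreak
Fix $\dd\neq 0$. Put $V=\AA_{\dd}(\overline{Q})$ and $\fg=\mathrm{Lie}(G)$, so that a representation of $\tilde{Q}$ is a pair $(x,\omega)\in V\times\fg$. The function $\Tr(\tilde{W})$ is
\begin{equation}
\label{wdef}
w(x,\omega)=\sum_{a\in Q_1}\Tr([\omega,x_a]x_{a^*})=-\sum_{a\in Q_1}\Tr([\omega,x_{a^*}]x_a).
\end{equation}
Each $\omega\in\fg$ is uniquely a sum $\omega=t+\omega^{\circ}$, with $t$ a scalar and $\omega^{\circ}$ in the subspace $\fg^{\circ}$ of elements of total trace zero. Accordingly
\[
\Msp\coloneqq\Msp_{\dd}(\tilde{Q})=N\times\AA^1,\qquad\text{where }N=(V\times\fg^{\circ})/\!\!/G,
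\]
and $w$ is pulled back from $N$.
\smallbreak
Fix also a vertex $k$ with $\dd_k\neq 0$. Consider the triples $(x,\omega,v')$ in which $v'\in\CC^{\dd_k}$ generates the $\CC\tilde{Q}$-module $(x,\omega)$. By \cite{Kin94,ER09} they form a principal $G$-bundle over a variety $\Hilb_{\dd}$, the noncommutative Hilbert scheme, and the forgetful morphism $\Hilb_{\dd}\rightarrow\Msp$ is projective.

\subsection{Vanishing cycles and BPS cohomology}
\label{van_sec}
We work with complexes of monodromic mixed Hodge modules, and all functors are derived. Ordinary mixed Hodge modules form a full subcategory, closed under direct summands. A morphism is invertible if the underlying morphism of constructible complexes is. A complex is \textit{pure} if its $i$th cohomology object has weight $i$ for all $i$. For a regular function $f$ we write $\phim{f}$ for the vanishing cycle functor, and $\phi_f$ for the underlying perverse exact functor on constructible complexes. We use the following standard parts of Saito's theory \cite{Sai90}; see \cite[Sec.2]{DM20} for the monodromic setting.
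\begin{itemize}
\item[(H1)] Vanishing cycles commute with smooth pull-back and with projective push-forward.
\item[(H2)] (Thom--Sebastiani.) The restriction of $\phim{f\boxplus g}(\cF\boxtimes\cG)$ to $f^{-1}(0)\times g^{-1}(0)$ is $\phim{f}\cF\boxtimes\phim{g}\cG$. Moreover $\phim{0}$ is the identity, $\phim{t}\QQ_{\AA^1}=0$, and $\phim{t^2}\QQ_{\AA^1}$ is supported at the origin, where it is a pure tensor square root $\LLL^{1/2}$ of $\LLL$.
\item[(H3)] Purity is local in the smooth topology, and is preserved by projective push-forward. If $\cF$ is pure on $X$, then $\HO^i(X,\cF)$ has weights $\geq i$, and the $i$th cohomology of any stalk of $\cF$ has weights $\leq i$.
\item[(H4)] (Decomposition theorem.) If $\pi\colon Y\rightarrow X$ is a projective surjection of irreducible varieties of equal dimension, with $Y$ smooth, then $\ICS_X$ is a direct summand of $\pi_*\ICS_Y$.
\end{itemize}
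Here intersection complexes are normalised to be perverse of weight zero, so that $\ICS_Y=\QQ_Y\otimes\LLL^{-\dim(Y)/2}$ for smooth $Y$. For a potential $W$ on $\tilde{Q}$, the BPS sheaf and BPS cohomology are
\[
\DTS_{\tilde{Q},W,\dd}=\phim{\Tr(W)}\ICS_{\Msp},\qquad\DT_{\tilde{Q},W,\dd}=\HO(\Msp,\DTS_{\tilde{Q},W,\dd})
\]
if $\CC\tilde{Q}$ has a simple module of dimension $\dd$. Otherwise both are defined to be zero. The polynomials in \eqref{mainpoly} are
\[
\poin(H,q^{1/2})=\sum_i\dim(H^i)q^{i/2},\qquad\chi_{q^{1/2}}(H)=\sum_{i,j}(-1)^{i-j}\dim(\mathrm{Gr}^W_jH^i)q^{j/2}.
\]

\subsection{Cones}
By a \textit{cone} we mean an affine variety $S$ with a $\CC^*$-action that contracts it to a point $0$. A bounded below complex of sheaves on $S$, in the analytic topology, is \textit{conic} if its cohomology sheaves are locally constant on $\CC^*$-orbits. For a function $f$ on $S$, put $\tilde{S}=\{(y,z)\in S\times\CC\mid f(y)=e^z\}$ and let $p\colon\tilde{S}\rightarrow S$ be the projection. By definition $\phi_f\cK[1]$ is the restriction to $f^{-1}(0)$ of the mapping cone of $\cK\rightarrow p_*p^*\cK$. If $f$ is homogeneous, the action of $\CC$ on $S$ through $\exp\colon\CC\rightarrow\CC^*$ lifts to $\tilde{S}$. So in that case $p_*p^*$ and $\phi_f$ preserve conic complexes.
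\begin{lemma}
\label{cone}
Let $\cK$ be a conic complex on a cone $S$.
\begin{enumerate}
\item The restriction $\HO(S,\cK)\rightarrow\cK_0$ to the stalk is an isomorphism.
\item If $f$ is homogeneous of weight $m>0$ and $\phi_f\cK=0$, then the restriction $\HO(S,\cK)\rightarrow\HO(f^{-1}(c),\cK)$ is an isomorphism for $c=0,1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $S$ equivariantly in a vector space with positive weights. Rescaling the modulus of each coordinate by a power identifies the action of $\mathbb{R}_{>0}$, homeomorphically, with scalar multiplication. Part (1) is then the contraction lemma \cite[Prop.3.7.5]{KS90}.
\smallbreak
For $c=0$, apply (1) to $S$ and to $f^{-1}(0)$. For $c=1$, the hypothesis implies that $\cK\rightarrow p_*p^*\cK$ is an isomorphism on stalks at $0$. By (1), $\HO(S,\cK)\rightarrow\HO(\tilde{S},p^*\cK)$ is an isomorphism. The map $(y,z)\mapsto(e^{z/m}\cdot y,z)$ identifies $f^{-1}(1)\times\CC$ with $\tilde{S}$, and the cohomology sheaves of $p^*\cK$ are constant along $\CC$. Hence the further restriction to $f^{-1}(1)\times\{0\}$ is an isomorphism too.
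\end{proof}

\subsection{Integrality and dimensional reduction}
The next two theorems are not needed before \S\ref{A_sec}. We will apply them to potentials that are linear in a set of arrows, for which $0$ is the only possible critical value. The functor $\Sym$ obeys the Koszul sign rule.
\begin{theorem}[{\cite[Thm.A]{DM20}}]
\label{integrality}
Let $W$ be a potential on $\tilde{Q}$ such that $\Tr(W)$ has no nonzero critical values. There is an $\dvs$-graded isomorphism
\[
\bigoplus_{\dd\in\dvs}\HO_c\bigl(\Mst_{\dd}(\tilde{Q}),\phim{\Tr(W)}\QQ\bigr)\otimes\LLL^{-\dim\AA_{\dd}(Q)}\cong\Sym\Biggl(\bigoplus_{\dd\neq 0}\bigoplus_{j\geq 0}\DT^{\vee}_{\tilde{Q},W,\dd}\otimes\LLL^{-j-1/2}\Biggr).
\]
\end{theorem}
The twist on the left is the usual one, since $\dim\Mst_{\dd}(\tilde{Q})=2\dim\AA_{\dd}(Q)$.
\begin{theorem}[{\cite[Appendix A]{Dav17}}]
\label{dimred}
Let $X$ and $X'$ be representations of $G$, and let $f$ be an invariant function on $X\times X'$ that is linear in $X'$. Put $Z=\{y\in X\mid f(y,-)=0\}$. Then
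\[
\HO_c\bigl((X\times X')/G,\phim{f}\QQ\bigr)\cong\HO_c(Z/G,\QQ)\otimes\LLL^{\dim X'}.
\]
\end{theorem}

\section{Cyclic eigenvectors and proofs of main results}
Fix $\mu\in\CC^{Q_0}$ and $n\in\{1,2\}$, and put $\tilde{W}^{\mu}_n=\tilde{W}+\frac{1}{n}\sum_i\mu_i\omega_i^n$. Theorem \ref{thmA} concerns $n=2$, and Theorem \ref{thmB} concerns $n=1$. Define $\ell(\omega)=\frac{1}{n}\sum_i\mu_i\Tr(\omega_i^n)$ on $\fg$, so that on scalars
\[
\ell(t)=\tfrac{1}{n}(\mu\cdot\dd)t^n.
\]
We introduce one more variable $s$, and study the function
\[
F=w+\ell(t+s\omega^{\circ})\qquad\text{on }\Msp\times\AA^1=N\times\AA^2.
\]
Write $F_c$ for its restriction to $s=c$. Then $F_1=\Tr(\tilde{W}^{\mu}_n)$, while in $F_0=w+\ell(t)$ the variables of $N$ and $\AA^1$ are separated.

\subsection{The normal form}
\label{nf_sec}
In this subsection we assume that $\CC\tilde{Q}$ has a simple module of dimension $\dd$. Fix a nonzero $v\in\CC^{\dd_k}$. Let $P\subset G$ be its stabiliser, with Lie algebra $\fp=\{\xi\in\fg\mid\xi v=0\}$. Define the open set
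\[
U=\{(x,\xi)\in V\times\fp\mid v\text{ generates the $\CC\tilde{Q}$-module }(x,\xi)\}.
\]
Let $Y\subset\Hilb_{\dd}$ be the closed subscheme defined by $\omega v'=0$, and let $\pi$ be the composite $Y\rightarrow\Msp\rightarrow N$. Since $G$ acts transitively on $\CC^{\dd_k}\setminus\{0\}$, the natural map $U\rightarrow Y$ is a principal $P$-bundle. In particular $Y$ is smooth.
\begin{lemma}
\label{cover}
The morphism $\pi$ is projective, and $\ICS_N$ is a direct summand of $\pi_*\ICS_Y$.
\end{lemma}
\begin{proof}
The projective morphism $Y\rightarrow N\times\AA^1$ lands in the hypersurface $\det(t+\omega^{\circ}_k)=0$. This equation is monic in $t$, so the hypersurface is finite over $N$, and $\pi$ is projective.
\smallbreak
The simple modules form a dense open subset of $V\times\fg^{\circ}$. Given a simple $(x,\omega)$, choose an eigenvector $v'$ of $\omega_k$, with eigenvalue $\lambda$. Then $(x,\omega-\lambda,v')$ is a point of $Y$ above the class of $(x,\omega)$. So $\pi$ is dominant, hence surjective, and $U$ and $Y$ are nonempty and irreducible. Simple modules have closed orbits and scalar automorphisms, so
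\[
\dim N=\dim V+\dim\fg^{\circ}-(\dim G-1)=\dim V=\dim U-\dim P=\dim Y.
\]
Now apply (H4).
\end{proof}
We keep the name $F$ for the pull-back of $F$ to $U\times\AA^2$, which is $w(x,\xi)+\ell(t+s\xi^{\circ})$. Choose a basis $\epsilon_1,\ldots,\epsilon_r$ of $\fp$, and write $\xi=\sum_j\xi_j\epsilon_j$.
\begin{lemma}
\label{normal}
On $U\times\AA^2$ the following hold.
\begin{enumerate}
\item The morphism $(F,s)$ to $\AA^2$ is smooth at every point where $\xi\neq 0$.
\item There are functions $\eta_1,\ldots,\eta_r$ with
\[
F=\xi_1\eta_1+\dots+\xi_r\eta_r+\ell(t),
\]
such that the morphism $(\xi_1,\ldots,\xi_r,\eta_1,\ldots,\eta_r,t,s)$ to $\AA^{2r+2}$ is smooth at every point where $\xi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $d_x$ for the differential along $V$, and let $(x,\xi)\in U$. We claim that
\begin{equation}
\label{key}
d_xw(x,\zeta)\neq 0\quad\text{for every nonzero $\zeta\in\fp$ that commutes with $\xi$.}
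\end{equation}
Indeed, if $d_xw(x,\zeta)=0$, then by \eqref{wdef} $\zeta$ also commutes with every $x_a$ and $x_{a^*}$. So $\ker(\zeta)$ is a submodule of $(x,\xi)$ containing $v$, and $\zeta=0$.
\smallbreak
Since $d_xF=d_xw(x,\xi)$, part (1) is the case $\zeta=\xi$ of \eqref{key}. For (2), the polynomial $\ell(t+s\xi^{\circ})-\ell(t)$ vanishes at $\xi=0$, so it equals $\sum_j\xi_jh_j(\xi,t,s)$ for some polynomials $h_j$. Put
\[
\eta_j=w(x,\epsilon_j)+h_j(\xi,t,s).
\]
The formula for $F$ holds because $w$ is linear in $\xi$. Where $\xi=0$, \eqref{key} applies to all nonzero $\zeta\in\fp$, and says that the $d_x\eta_j$ are linearly independent. The remaining functions $\xi_j,t,s$ are the coordinates of $\fp\times\AA^2$, so (2) follows.
\end{proof}
\begin{proposition}
\label{descent}
Let $\cK=\phim{F}(\ICS_{\Msp}\boxtimes\QQ_{\AA^1})$. Then
\begin{enumerate}
\item[(a)] $\phi_s\cK=0$;
\item[(b)] $\cK|_{s=c}\cong\phim{F_c}\ICS_{\Msp}$ for every $c\in\CC$;
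\item[(c)] for $n=2$, the BPS sheaf $\DTS_{\tilde{Q},\tilde{W}^{\mu},\dd}=\phim{F_1}\ICS_{\Msp}$ is pure.
\end{enumerate}
\end{proposition}
\begin{proof}
On any variety with two functions $F$ and $s$, let $i_c$ and $j_c$ be the inclusions of $\{s=c\}$ and of its complement. Consider the following conditions on a complex $\cG$, the last of which is imposed only if $n=2$:
\begin{equation}
\label{conds}
\phi_s\phi_F\cG=0,\qquad i_c^*\phi_Fj_{c!}j_c^*\cG=0\ \text{ for all }c,\qquad\phim{F_1}i_1^*\cG\text{ is pure}.
\end{equation}
Applying $i_c^*\phim{F}$ to the triangle $j_{c!}j_c^*\cG\rightarrow\cG\rightarrow i_{c*}i_c^*\cG$, we see that the second condition gives $i_c^*\phim{F}\cG\cong\phim{F_c}i_c^*\cG$. So it suffices to prove \eqref{conds} for $\cG=\ICS_{\Msp}\boxtimes\QQ_{\AA^1}$.
\smallbreak
By (H1) and (H3), the conditions \eqref{conds} are local in the smooth topology and are preserved by projective push-forward. They also pass to direct summands and to twists by powers of $\LLL^{1/2}$. By Lemma \ref{cover}, it is therefore enough to check them for the constant sheaf on $Y\times\AA^2$, or equivalently on $U\times\AA^2$. By Lemma \ref{normal}, we may replace $U\times\AA^2$ by $\AA^m\times\AA^1$, where $s$ is the last coordinate and $F$ is pulled back from a function $g$ on $\AA^m$. Here $g$ is either a coordinate or $\sum_j\xi_j\eta_j+\ell(t)$.
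\smallbreak
In this model, (H2) shows that the first two complexes in \eqref{conds} are the products of $\phi_g\QQ$ with $\phi_s\QQ_{\AA^1}=0$ and with $i_c^*j_{c!}\QQ=0$. The third is $\phim{g}\QQ$, which vanishes if $g$ is a coordinate. Otherwise, as $n=2$, the function $g$ is a quadratic form. By (H2), $\phim{g}\QQ$ is then the constant sheaf on the kernel of $g$ tensored with $\LLL^{\operatorname{rank}(g)/2}$, which is pure.
\end{proof}

\subsection{Reduction to the line}
Put $B_{\dd}=\HO(N,\phim{w}\ICS_N)$ if $\CC\tilde{Q}$ has a simple module of dimension $\dd$, and $B_{\dd}=0$ otherwise. This depends on neither $\mu$ nor $n$. The next proposition answers Question \ref{q1}.
\begin{proposition}
\label{split}
The complex $B_{\dd}$ is pure, and
\begin{equation}
\label{splitiso}
\DT_{\tilde{Q},\tilde{W}^{\mu}_n,\dd}\cong B_{\dd}\otimes\HO(\AA^1,\phim{\ell(t)}\ICS_{\AA^1})\cong\begin{cases}B_{\dd}\otimes\LLL^{-1/2}&\textrm{if }\mu\cdot\dd=0\\ B_{\dd}&\textrm{if }\mu\cdot\dd\neq 0\textrm{ and }n=2\\ 0&\textrm{if }\mu\cdot\dd\neq 0\textrm{ and }n=1.\end{cases}
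\end{equation}
\end{proposition}
\begin{proof}
We may assume that there is a simple module of dimension $\dd$, since otherwise everything is zero. Give $x$, $\omega^{\circ}$, $t$ and $s$ the weights $2n-1$, $2$, $4$ and $2$. This makes $\Msp\times\AA^1$ a cone on which $F$ is homogeneous of weight $4n$, so $\cK$ is conic. By Proposition \ref{descent}(b), restriction to $s=1$ and to $s=0$ gives morphisms of monodromic mixed Hodge structures
\[
\HO(\Msp,\phim{F_1}\ICS_{\Msp})\longleftarrow\HO(\Msp\times\AA^1,\cK)\longrightarrow\HO(\Msp,\phim{F_0}\ICS_{\Msp}).
\]
Both are isomorphisms, by Proposition \ref{descent}(a) and Lemma \ref{cone}(2). The left hand term is $\DT_{\tilde{Q},\tilde{W}^{\mu}_n,\dd}$. On the right, $F_0=w\boxplus\ell(t)$ and $\ICS_{\Msp}=\ICS_N\boxtimes\ICS_{\AA^1}$. There are no vanishing cycles where $\ell(t)\neq 0$, since $d\ell(t)/dt\neq 0$ there. So (H2) gives $\phim{F_0}\ICS_{\Msp}\cong\phim{w}\ICS_N\boxtimes\phim{\ell(t)}\ICS_{\AA^1}$, and both isomorphisms in \eqref{splitiso} follow.
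\smallbreak
For purity, take $\mu=0$ and $n=2$. The sheaf $\phim{w}\ICS_{\Msp}$ is conic, and is pure by Proposition \ref{descent}(c). By Lemma \ref{cone}(1) its cohomology $B_{\dd}\otimes\LLL^{-1/2}$ is isomorphic to its stalk at $0$. It therefore satisfies both weight bounds in (H3), and is pure.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
\label{A_sec}
It remains to find the Hodge numbers of $B_{\dd}$. Let $Z_{\dd}\subset\AA_{\dd}(Q)\times\fg$ be the scheme of pairs consisting of a representation of $Q$ and an endomorphism of it. It is defined over $\mathbb{Z}$.
\begin{lemma}
\label{count}
For every prime power $q$ there is an equality of power series in $T=(T_i)_{i\in Q_0}$
\[
\sum_{\dd\in\dvs}\frac{|Z_{\dd}(\FF_q)|}{|\Gl_{\dd}(\FF_q)|}T^{\dd}=\exp\Biggl(\sum_{m\geq 1}\sum_{\ee\neq 0}\frac{\kac_{Q,\ee}(q^m)\,T^{m\ee}}{m(1-q^{-m})}\Biggr).
\]
\end{lemma}
\begin{proof}
The left hand side is the sum of $T^{\dim\rho}\,|\End(\rho)|/|\Aut(\rho)|$ over the isomorphism classes of $\FF_qQ$-modules $\rho$. For an indecomposable $\sigma$, let $b(\sigma)$ be the degree over $\FF_q$ of the residue field of $\End(\sigma)$. If $\rho=\bigoplus_{\sigma}\sigma^{\oplus m_{\sigma}}$, the quotient of $\End(\rho)$ by its radical is $\prod_{\sigma}\mathrm{Mat}_{m_{\sigma}}(\FF_{q^{b(\sigma)}})$, and invertibility is detected in this quotient. By the Krull--Schmidt theorem and Euler's identity, the left hand side equals
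\[
\prod_{\sigma}\sum_{m\geq 0}\frac{T^{m\dim\sigma}}{\prod_{j=1}^m(1-q^{-jb(\sigma)})}=\exp\Biggl(\sum_{\sigma}\sum_{m\geq 1}\frac{T^{m\dim\sigma}}{m(1-q^{-mb(\sigma)})}\Biggr).
\]
By Galois descent, $\sigma\otimes\overline{\FF}_q$ is the direct sum of a Frobenius orbit of $b(\sigma)$ indecomposables, and each orbit arises from exactly one $\sigma$ (see \cite{Kac83,Hua00}). So if $I_{\ee,b}$ is the number of $\sigma$ with $b(\sigma)=b$ and $\dim\sigma=b\ee$, then $\kac_{Q,\ee}(q^m)=\sum_{b\mid m}bI_{\ee,b}$. The lemma follows on grouping the terms of the last exponent by the value of $mb(\sigma)$.
\end{proof}
\begin{proposition}
\label{Bd}
There is an isomorphism $B_{\dd}\cong\bigoplus_{i\geq 0}(\LLL^{-i})^{\oplus\kac_{Q,\dd,i}}$.
\end{proposition}
\begin{proof}
By \eqref{wdef}, Theorem \ref{dimred} applies to $w$, with the $x_{a^*}$ as linear variables and $Z=Z_{\dd}$. Combining it with Theorem \ref{integrality} and the case $\mu=0$ of \eqref{splitiso} gives
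\begin{equation}
\label{symZ}
\bigoplus_{\dd\in\dvs}\HO_c(Z_{\dd}/\Gl_{\dd},\QQ)\cong\Sym\Biggl(\bigoplus_{\dd\neq 0}\bigoplus_{j\geq 0}B_{\dd}^{\vee}\otimes\LLL^{-j}\Biggr).
\end{equation}
In particular $B_{\dd}^{\vee}$ is a summand of the left hand side, so it is a graded Hodge structure in the ordinary sense.
\smallbreak
Write $\EE(H)=\sum_{i,\alpha,\beta}(-1)^ih^{\alpha,\beta}(H^i)y^{\alpha}z^{\beta}$ for the Hodge--Deligne series of $H$, and $\EE(X)=\EE(\HO_c(X,\QQ))$. The series $\EE$ turns $\Sym$ into the injective operation $\Exp(f)=\exp\bigl(\sum_{m\geq 1}f(y^m,z^m,T^m)/m\bigr)$. Since principal $\Gl_{\dd}$-bundles are Zariski locally trivial, $\EE(Z_{\dd}/\Gl_{\dd})=\EE(Z_{\dd})/\EE(\Gl_{\dd})$.
\smallbreak
By Lemma \ref{count}, $|Z_{\dd}(\FF_q)|$ is given by an element of $\QQ(q)$. It takes integer values at all prime powers, so it is a polynomial. Katz's theorem \cite[Appendix]{HRV08} states that if a separated scheme $X$ of finite type over $\mathbb{Z}$ has $R(q)$ points over each $\FF_q$, with $R$ a polynomial, then $\EE(X_{\CC})=R(yz)$. So \eqref{symZ} and Lemma \ref{count} yield
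\[
\Exp\Biggl(\sum_{\dd\neq 0}\frac{\EE(B_{\dd}^{\vee})\,T^{\dd}}{1-(yz)^{-1}}\Biggr)=\sum_{\dd\in\dvs}\frac{\EE(Z_{\dd})}{\EE(\Gl_{\dd})}T^{\dd}=\Exp\Biggl(\sum_{\dd\neq 0}\frac{\kac_{Q,\dd}(yz)\,T^{\dd}}{1-(yz)^{-1}}\Biggr).
\]
Hence $\EE(B_{\dd}^{\vee})=\kac_{Q,\dd}(yz)$. Since $B_{\dd}^{\vee}$ is pure, there is no cancellation in $\EE(B_{\dd}^{\vee})$. So $B_{\dd}^{\vee}$ vanishes in odd degrees, and in degree $2i$ it has dimension $\kac_{Q,\dd,i}$ and Hodge type $(i,i)$. A rational Hodge structure of type $(i,i)$ is a sum of copies of $\QQ(-i)$, and $\QQ(-i)[-2i]=\LLL^i$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thmA}]
Substituting Proposition \ref{Bd} into \eqref{splitiso} with $n=2$ gives \eqref{mainiso}. Both $\poin$ and $\chi_{q^{1/2}}$ send $\LLL^{i/2}$ to $q^{i/2}$, so \eqref{mainpoly} follows.
\end{proof}
\begin{example}
\label{nak}
For $\mu=0$, the critical locus of $w$ on $U$ is $\{\xi=\eta=0\}$. The equations $\eta=0$ say that $\sum_a[x_a,x_{a^*}]$ is orthogonal to $\fp$, that is, equal to $v\otimes v^*$ for a covector $v^*$ on $\CC^{\dd_k}$. So the critical locus in $Y$ is the Nakajima quiver variety with a one-dimensional framing at $k$. For the one-loop quiver and $\dd=d$, it is the Hilbert scheme of $d$ points in $\AA^2$.
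\end{example}

\subsection{Proof of Theorem \ref{thmB}}
\begin{proof}[Proof of Theorem \ref{thmB}]
The function $\Tr(\tilde{W}^{\mu}_1)$ on $V\times\fg$ is linear in $\fg$, and the corresponding locus $Z\subset V$ is the space of $\Pi_{Q,\mu}$-modules. We have $\dim\fg-\dim\AA_{\dd}(Q)=\chi_Q(\dd,\dd)$. So Theorem \ref{dimred} identifies the left hand side of Theorem \ref{thmB} with that of Theorem \ref{integrality} for $W=\tilde{W}^{\mu}_1$. The right hand sides agree by \eqref{splitiso} with $n=1$ and Proposition \ref{Bd}.
\end{proof}

\section{Further directions}
\subsection{The BPS sheaves}
Proposition \ref{descent}(c) extends the purity theorem of \cite{Dav20} for $\DTS_{\tilde{Q},\tilde{W},\dd}$ to all $\mu$. In particular, the perverse sheaf underlying $\DTS_{\tilde{Q},\tilde{W}^{\mu},\dd}$ is semisimple. It would be interesting to determine its simple summands for $\mu\neq 0$ from the geometry of the quiver varieties in Example \ref{nak} and their deformations.

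\subsection{The BPS algebra}
The isomorphism \eqref{splitiso} is built for one dimension vector at a time. The family $F$ involves the average eigenvalue $t$, and for $s\neq 1$ it is in general not additive under direct sums of modules. So our argument does not compare Hall products, and it does not address the question in \cite[Sec.4.2]{Dav21} about the Lie bracket on $\bigoplus_{\dd}\DT_{\tilde{Q},\tilde{W}^{\mu},\dd}[-1]$.

\end{document}
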